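\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\title{On the Classification of $(0,s)$-Sequences\\ of Maximal and Nearly Maximal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(0,s)$-sequence in base $b$ can exist only for $s\le b$, and the sequences of
Faure and Niederreiter attain this bound for every prime power $b$. Hofer and
Suzuki determined all digital sequences that attain it in base $2$. We solve the
same problem in every odd prime power base, and so complete the solution for
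prime bases: up to the standard triangular transformations there is only Faure's
sequence. Linearity is hardly needed. An arbitrary $(0,b)$-sequence in an odd
base is a scrambled Faure sequence as soon as one of the affine planes contained
in it is Desarguesian, which is automatic for $b\le 9$. We also classify the
digital sequences whose dimension is close to the maximum; for a prime base $p$
this covers all $s>44p/45+1$. All of them come from Newton interpolation on the
projective line. The latter statement is false for $6\le s\le (p-3)/2$.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} 11K31, 05B15, 51E21, 51B15

\medskip
\noindent\textbf{Index terms} --- $(0,s)$-sequences, $(0,m,s)$-nets, Faure
sequences, scrambling, Laguerre planes, arcs, conics, Newton interpolation.

\section{Introduction}

Let $b\ge 2$ and $s\ge1$ be integers, and consider an infinite sequence of points
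in the $s$-dimensional unit cube. Cut the sequence into consecutive blocks of
$b^m$ points. Cut the cube into $b^m$ congruent boxes by dividing the $i$-th axis
into $b^{d_i}$ equal parts, where $d_1+\cdots+d_s=m$. We have a
\emph{$(0,s)$-sequence in base $b$} if, for all choices of $m$ and of the $d_i$,
every block has exactly one point in every box. Such a sequence is as evenly
spread over these boxes as any sequence can be, which explains its use in
numerical integration.

It is necessary that $s\le b$~\cite{Nie}. Faure~\cite{Faure} reached $s=b$ for
prime $b$ with powers of the Pascal matrix, and Niederreiter~\cite{Nie} extended
the construction to prime powers. We call all of these Faure sequences. They are
\emph{digital}, i.e.\ the digits of the $n$-th point depend linearly on the
digits of $n$. Further $(0,b)$-sequences are obtained by multiplying the
generating matrices by lower triangular matrices on the left~\cite{Tez}, by
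multiplying them by a common upper triangular matrix on the right~\cite{FT}, or
by Owen's non-linear scrambling of the digits~\cite{Owen}.

Are there any others? And what happens if $s$ is a little smaller than $b$? For
digital sequences in base $2$, Hofer and Suzuki~\cite{HS} showed that the
triangular transformations produce all $(0,2)$-sequences. To our knowledge the
question has remained open in the other prime bases.

The closest results that we know of come from coding theory, where the finite
Pascal matrices generate the codes of Rosenbloom and Tsfasman~\cite{RT}. Vontobel
and Ganesan~\cite{VG} showed that these $q+1$ matrices over $\F_q$ are determined,
up to row operations, once two of the matrices and the top rows of all the others
are prescribed. In general the top rows form an arc of $q+1$ points, and it is
delicate to decide whether such an arc is the expected normal rational curve. Han
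and Duan~\cite{HD} recently proved this in characteristic at least $5$ and for
part of the dimensions in characteristic $3$, while Glynn~\cite{Glynn} found a
counterexample over $\F_9$. Moreover, the top rows carry no information when the
matrices have more than $q$ columns.

In this paper we answer the first question for digital sequences in all odd
bases. We do so by passing from the three-dimensional pieces of a sequence to the
whole, so that no classification of arcs in higher dimensions is needed. The
argument also applies to non-digital sequences that contain a Desarguesian plane.
We then answer the second question for digital sequences whenever all plane arcs
of $s+1$ points lie on conics. The three-dimensional input consists of known
theorems on conics and Laguerre planes. Recovering a normal rational curve from
its projections is a classical device for arcs, see e.g.~\cite{KM}; here we carry
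it over to full flags in spaces of unbounded dimension, and to nets with no
linear structure.

Sec.~\ref{sec:nets} contains the definitions, and Sec.~\ref{sec:charts}
introduces the charts with which a net is compared to Faure's. The main results
are in Sec.~\ref{sec:max}, for $s=b$, and in Sec.~\ref{sec:near}, for $s$ close
to $b$. Sec.~\ref{sec:concl} lists what we have not settled. The longer proofs
are postponed to Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:tools} states the
results from finite geometry on which they rely.

\section{Nets and Sequences}
\label{sec:nets}

We identify the coordinates of a point with their words of digits. Coordinates
are indexed by a set of $L$ \emph{directions}. For a tuple $D=(d_a)$ of
non-negative integers, one for each direction $a$, we put $|D|=\sum_a d_a$, and we
also write $D$ as the formal sum $\sum_a d_a\,a$. When $b$ is a prime power, $S_k$
denotes the $(k+1)$-dimensional space of homogeneous polynomials of degree $k$ in
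$\F_b[X,Y]$, with $S_{-1}=0$.

\begin{Definition}
A \emph{$(0,m,L)$-net in base $b$} is a set $\cX$ of $b^m$ points, each carrying
a word of $m$ base-$b$ digits in every direction, with the following property.
For every $D$ with $|D|=m$, any choice of the first $d_a$ digits in each
direction $a$ is matched by exactly one point. We call $m$ the \emph{rank} of the
net. The net is \emph{digital} if $b=q$ is a prime power, $\cX=\F_q^m$, and the
word of $x$ in direction $a$ is $C_ax$ for an $m\times m$ matrix $C_a$.
\end{Definition}

\begin{Definition}
A \emph{$(0,s)$-sequence in base $b$} assigns $s$ infinite words to each $n\in\N$
so that, for all $m$ and $k$, the indices $kb^m\le n<(k+1)b^m$ form a
$(0,m,s)$-net when the words are cut to length $m$. It is \emph{digital} if the
$i$-th word of $n=\sum_j n_jq^j$ is $C_i(n_0,n_1,\ldots)^{\mathsf T}$ for an
infinite matrix $C_i$ over $\F_q$. Here the digits are identified with $\F_q$ by a
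bijection that takes $0$ to $0$.
\end{Definition}

The following facts are read off from the definitions.
\begin{itemize}
\item Let $|D|\le m$. Prescribing the first $d_a$ digits in each direction
singles out $b^{m-|D|}$ points, which we call a \emph{$D$-cell}. With the digits
that follow the prescribed ones, a $D$-cell is a net of rank $m-|D|$. The cells
with $D=a$ are called the \emph{hyperplanes} of direction $a$, and the cells of
rank $2$ are called \emph{planes}.
\item In a net of rank $2$, the $L$ hyperplanes through a point have no second
point in common, so $L(b-1)\le b^2-1$. If $L=b+1$, the net is an affine plane of
order $b$, and its parallel classes are the directions.
\item Given a $(0,s)$-sequence, attach to each $n<b^m$ the additional word
$(n_{m-1},\ldots,n_0)$, in a new direction numbered $0$. This gives a
$(0,m,s+1)$-net $\cX_m$, which is a hyperplane of direction $0$ in $\cX_{m+1}$. By
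the planes of the sequence we mean the planes of all the $\cX_m$.
\item In a digital net on the space $V=\F_q^m$, the $D$-cells are the cosets of a
subspace $V_D$ of dimension $m-|D|$. In particular, if $L=q+1$, all planes are
Desarguesian.
\item A \emph{scrambling} is a permutation of the words of a given length that
preserves the length of common prefixes. Two nets on the same set have the same
$D$-cells for all $D$ if and only if they differ by a scrambling in each
direction.
\end{itemize}

\begin{Example}[The Faure net]
\label{ex:faure}
For $\beta\in\F_q$ let $P_\beta$ be the matrix with entry
$\binom{k}{j}\beta^{k-j}$ in row $j$ and column $k$, $0\le j,k<m$, where the
entries with $j>k$ are zero. Let $P_\infty$ be the matrix that reverses the order
of the coordinates. Identify $x\in\F_q^m$ with
$f=\sum_kx_kX^kY^{m-1-k}\in S_{m-1}$. The entries of $P_\beta x$ are the Hasse
derivatives of $f(X,1)$ at $\beta$, so the first $j$ of them vanish exactly when
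$(X-\beta Y)^j$ divides $f$. Likewise, the first $j$ entries of $P_\infty x$
vanish exactly when $Y^j$ divides $f$. A non-zero form of degree $m-1$ has no
divisor of degree $m$. Hence these matrices generate a $(0,m,q+1)$-net,
cf.~\cite{Nie,RT,VG}. The infinite matrices $P_\beta$, $\beta\in\F_q$, generate
the Faure sequence.
\end{Example}

\section{Charts}
\label{sec:charts}

In this section $b$ is a prime power and $L=b+1$. A \emph{labeling} $\lambda$ is
a bijection from the directions to the one-dimensional subspaces of $S_1$. We
write $\ell_a$ for a linear form that spans $\lambda(a)$, and we put
$\ell^D=\prod_a\ell_a^{d_a}$. A \emph{dilatation} of $S_k$ is a map
$f\mapsto cf+g$ with $c\in\F_b^*$ and $g\in S_k$. Note that a dilatation with two
fixed points is the identity.

\begin{Definition}
A \emph{$\lambda$-chart} of a net $\cX$ of rank $m$ is a bijection
$\varphi\colon\cX\to S_{m-1}$ such that, for all $a$ and all $j\le m$, two points
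$x,y$ have the same first $j$ digits in direction $a$ if and only if $\ell_a^j$
divides $\varphi(x)-\varphi(y)$.
\end{Definition}

So a net has a chart if and only if it is a scrambled Faure net, up to the names
of its points and directions.

\begin{Lemma}
\label{lem:charts}
Let $\varphi$ be a $\lambda$-chart of a net $\cX$ of rank $m\ge2$.
\begin{enumerate}
\item[(a)] If $\cY$ is a $D$-cell with $|D|<m$ and $g\in\varphi(\cY)$, then
$(\varphi-g)/\ell^D$ is a $\lambda$-chart of $\cY$. In particular, all planes of
$\cX$ are Desarguesian.
\item[(b)] The $\lambda$-charts of $\cX$ are the maps $\gamma\circ\varphi$, where
$\gamma$ is a dilatation.
\item[(c)] $\cX$ has a $\lambda'$-chart if and only if
$\lambda'=\sigma\circ\lambda$ for a semilinear bijection $\sigma$ of $S_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
See Sec.~\ref{pf:charts}.
\end{proof}

The next lemma is the step that leads from rank $3$ to all higher ranks.

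\begin{Lemma}
\label{lem:glue}
Let $\cX$ be a $(0,m,b+1)$-net with $m\ge4$. If every hyperplane of $\cX$ has a
chart, then $\cX$ has a chart.
\end{Lemma}

\begin{proof}
See Sec.~\ref{pf:glue}.
\end{proof}

\section{The Classification in Maximal Dimension}
\label{sec:max}

We begin with nets that need not be digital.

\begin{Proposition}
\label{prop:main}
Let $b$ be odd and let $m\ge2$. If one plane of a $(0,m,b+1)$-net in base $b$ is
Desarguesian, then the net is a scrambled Faure net.
\end{Proposition}

\begin{proof}
See Sec.~\ref{pf:main}.
\end{proof}

\begin{Corollary}
\label{cor:digital}
Let $q$ be an odd prime power and let $m\ge2$. The matrices $C_0,\ldots,C_q$
generate a digital $(0,m,q+1)$-net over $\F_q$ if and only if
\[
  C_a=T_a\,P_{\beta_a}\,B,\qquad 0\le a\le q,
\]
where $\beta_0,\ldots,\beta_q$ is an enumeration of $\F_q\cup\{\infty\}$, the
$T_a$ are invertible and lower triangular, and $B$ is invertible. The number of
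such tuples $(C_0,\ldots,C_q)$ is
\[
  \frac{(q-2)!}{q-1}\;|\mathrm{GL}_m(\F_q)|\;
  \bigl((q-1)^m q^{m(m-1)/2}\bigr)^{q+1}.
\]
\end{Corollary}

\begin{proof}
See Sec.~\ref{pf:digital}.
\end{proof}

\begin{Corollary}
\label{cor:seq}
Let $b$ be odd.
\begin{enumerate}
\item[(a)] Suppose that a $(0,b)$-sequence in base $b$ has a Desarguesian plane.
Then there are an enumeration $\beta_1,\ldots,\beta_b$ of $\F_b$ and a bijection
$n\mapsto f_n$ from $\N$ to $\F_b[X]$ with the following two properties, for all
$n,n',i,j$. First, $\lfloor n/b^j\rfloor=\lfloor n'/b^j\rfloor$ if and only if
$\deg(f_n-f_{n'})<j$. Secondly, the $i$-th words of $n$ and $n'$ have the same
first $j$ digits if and only if $(X-\beta_i)^j$ divides $f_n-f_{n'}$.
\item[(b)] Let $b=q$ be a prime power. The matrices $C_1,\ldots,C_q$ generate a
digital $(0,q)$-sequence if and only if
\[
  C_i=T_i\,P_{\beta_i}\,U,\qquad 1\le i\le q,
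\]
where $\beta_1,\ldots,\beta_q$ is an enumeration of $\F_q$, the $T_i$ are lower
triangular, $U$ is upper triangular, and all their diagonal entries are non-zero.
\end{enumerate}
\end{Corollary}

\begin{proof}
See Sec.~\ref{pf:seq}.
\end{proof}

Some comments on these statements follow.
\begin{itemize}
\item Together with~\cite{HS}, Cor.~\ref{cor:seq}(b) describes the digital
$(0,p)$-sequences in base $p$ for every prime $p$.
\item For $b\in\{3,5,7,9\}$, \emph{every} $(0,m,b+1)$-net with $m\ge3$ satisfies
the hypothesis of Prop.~\ref{prop:main}, and every $(0,b)$-sequence satisfies that
of Cor.~\ref{cor:seq}(a). Indeed, a cell of rank $3$ is a Laguerre plane
(Sec.~\ref{pf:main}), so fact~(F2) of Sec.~\ref{sec:tools} applies.
\item There is no exception in characteristic $3$. For instance, Glynn's arc
cannot be the system of top rows of a digital $(0,5,10)$-net over $\F_9$.
\item Prop.~\ref{prop:main} fails as stated for even $q\ge8$. Any oval together
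with its tangent lines gives a digital $(0,3,q+1)$-net, and for these $q$ some
ovals are not conics.
\end{itemize}

\section{Nearly Maximal Dimension}
\label{sec:near}

If $s<q$, some points of the projective line are left unused by Faure's
construction. A coordinate may then move between several interpolation nodes, and
so may the direction $0$. This leads to the following class. We regard $\F_q^m$ as
the subspace of $\F_q^{m+1}$ on which the last coordinate vanishes.

\begin{Definition}
\label{def:newton}
Let $\tau_m$ ($m\ge1$) and $\ell_{i,j}$ ($1\le i\le s$, $j\ge0$) be non-zero
linear forms such that
\begin{enumerate}
\item[(N1)] $\ell_{i,j}$ and $\ell_{i',j'}$ are not proportional when $i\ne i'$;
\item[(N2)] $\tau_m$ and $\ell_{i,j}$ are not proportional when $j<m$.
\end{enumerate}
Put $g_{i,j}=\ell_{i,0}\cdots\ell_{i,j-1}$. Infinite matrices $C_1,\ldots,C_s$ are
of \emph{Newton type}, with these nodes, if there are linear isomorphisms
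$\varphi_m\colon\F_q^m\to S_{m-1}$ such that $\varphi_{m+1}=\tau_m\varphi_m$ on
$\F_q^m$ and such that, for $0\le j\le m$, the map $\varphi_m$ takes the kernel in
$\F_q^m$ of the first $j$ rows of $C_i$ onto $g_{i,j}S_{m-1-j}$.
\end{Definition}

All nodes that satisfy (N1) and (N2) occur. To see this, choose the $\varphi_m$
one after the other. By (N2), the subspaces $\varphi_m^{-1}(g_{i,j}S_{m-1-j})$ with
$m\ge j$ are the intersections of $\F_q^m$ with a single subspace of codimension
$j$ in $\bigcup_m\F_q^m$. These subspaces decrease with $j$, and we take rows that
cut them out. The nodes determine the matrices up to $C_i\mapsto T_iC_iU$, with
$T_i$ and $U$ as in Cor.~\ref{cor:seq}. By (N1) and the degree count of
Ex.~\ref{ex:faure}, matrices of Newton type generate a $(0,s)$-sequence.

Recall that an \emph{arc} in the projective plane $\mathrm{PG}(2,q)$ is a set of
points no three of which are collinear. All conics below are non-degenerate.

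\begin{Proposition}
\label{prop:newton}
Let $s\ge5$, and assume that every arc of $s+1$ points in $\mathrm{PG}(2,q)$ lies
on a conic. Then $C_1,\ldots,C_s$ generate a digital $(0,s)$-sequence over $\F_q$
if and only if they are of Newton type.
\end{Proposition}

\begin{proof}
See Sec.~\ref{pf:newton}.
\end{proof}

\begin{Corollary}
\label{cor:range}
Let $q$ be a power of an odd prime $p$ and let $s\ge5$. Every digital
$(0,s)$-sequence over $\F_q$ is of Newton type in each of the following cases:
\begin{enumerate}
\item[(a)] $q=p$ and $s>44p/45+1$;
\item[(b)] $q$ is a square and $s\ge q-\sqrt q+\sqrt q/p+2$;
\item[(c)] $s>q-\sqrt q/4+3/4$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Combine Prop.~\ref{prop:newton} with fact~(F3) of Sec.~\ref{sec:tools}.
\end{proof}

A lower bound on $s$ of order $q$ cannot be avoided. The following example adapts
the familiar construction of arcs from a coset in the group of a cubic curve.

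\begin{Example}
\label{ex:cubic}
Let $q$ be odd and let $6\le s\le(q-3)/2$. Choose distinct non-zero squares
$h_0=1,h_1,\ldots,h_s$ and a non-square $\gamma$ in $\F_q$. Let
\[
  W_m=\Bigl\{\textstyle\sum_{k=0}^m u_kX^k \;:\; u_0=(-1)^m\gamma\,u_m\Bigr\}.
\]
Then $\dim W_m=m$ and $(X-1)W_m\subset W_{m+1}$. Choose rational functions
$r_0,r_1,\ldots$ such that the first $m$ of them span $W_m/(X-1)^m$ for every $m$.
Let the $k$-th column of $C_i$ list the Taylor coefficients of $r_k$ at $h_i$. If a
non-zero member of $W_m$ had $m$ roots among the $h_i$, counted with multiplicity,
then $\gamma$ would be their product, which is a square. So the $C_i$ generate a
$(0,s)$-sequence.

In the net $\cX_3$, the hyperplanes through zero are the kernels of the
evaluations at $h_0,\ldots,h_s$ on $W_3=\langle X,X^2,X^3-\gamma\rangle$. For
matrices of Newton type these functionals would lie on a conic, see
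Sec.~\ref{pf:newton}. However, the six products of two basis elements of $W_3$ are
linearly independent and have degree at most $6$. Hence no non-zero quadratic form
vanishes at seven of the functionals, and the sequence is not of Newton type.
\end{Example}

\section{Conclusions}
\label{sec:concl}

In every odd prime power base we have determined all digital nets and sequences
of maximal dimension, and all digital sequences in the ranges of
Cor.~\ref{cor:range}. Two questions for odd bases are not settled here. First, we
do not know whether the Desarguesian plane in Prop.~\ref{prop:main} can be
dispensed with when $m\ge3$ and $b>9$. For $m=3$ this is the old question whether
all Laguerre planes of odd order are Miquelian. Secondly, we have not located the
dimension from which on all digital sequences are of Newton type. For a large
prime $p$ it lies between about $p/2$ and about $44p/45$, and by
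Prop.~\ref{prop:newton} any better bound for plane arcs lowers the second number.

\appendix

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:charts}}
\label{pf:charts}

(a) The forms $\ell_a$ are pairwise coprime, so
$\varphi(\cY)=g+\ell^DS_{m-1-|D|}$. For the same reason, $\ell_a^{d_a+j}$ divides
$\ell^Df$ if and only if $\ell_a^j$ divides $f$. This proves the first claim. A
chart of a plane is an isomorphism onto the affine plane $S_1\cong\F_b^2$, which
gives the second.

(b) Clearly $\gamma\circ\varphi$ is a $\lambda$-chart. Let $\varphi'$ be any
$\lambda$-chart. If $m=2$, then $\varphi'\circ\varphi^{-1}$ takes every line of
$S_1$ to a parallel line, and so it is a dilatation by (F4). Let $m\ge3$. By (a)
and induction, on each hyperplane $\cY$ we have $\varphi'=\gamma_{\cY}\circ\varphi$
for a dilatation $\gamma_{\cY}$ of $S_{m-1}$. Two hyperplanes of different
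directions have $b^{m-2}\ge2$ common points, so they have the same dilatation.
Hence all $\gamma_{\cY}$ are equal.

(c) If $\cX$ has a $\lambda'$-chart, then by (a) some plane has both a
$\lambda$-chart and a $\lambda'$-chart. They differ by a collineation of the affine
plane $S_1$, which by (F4) is a semilinear map $\sigma$ followed by a translation.
Then $\lambda'=\sigma\circ\lambda$. Conversely, a semilinear bijection $\sigma$ of
$S_1$ extends to a degree-preserving ring automorphism of $\F_b[X,Y]$, and
$\sigma\circ\varphi$ is a $(\sigma\circ\lambda)$-chart. \qed

\subsection{Proof of Lemma~\ref{lem:glue}}
\label{pf:glue}

Two hyperplanes of different directions meet in a cell of rank $m-2\ge2$. By
Lemma~\ref{lem:charts}(a) and (c), the labelings of their charts differ by a
semilinear map. Using (c) again, we find a single labeling $\lambda$ such that
every hyperplane has a $\lambda$-chart.

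Let $\cY$ be a $D$-cell with $|D|\in\{1,2\}$. By an \emph{embedding} of $\cY$ we
mean a map $\ell^D\psi+g\colon\cY\to S_{m-1}$, where $\psi$ is a $\lambda$-chart of
$\cY$ and $g\in S_{m-1}$. By Lemma~\ref{lem:charts}(b), the dilatations of
$S_{m-1}$ act transitively on the embeddings of $\cY$. By
Lemma~\ref{lem:charts}(a), an embedding of a hyperplane restricts to an embedding
of its intersection with any hyperplane of another direction.

Say that embeddings of two hyperplanes of different directions \emph{match} if
they agree on the intersection. We need two observations.
\begin{enumerate}
\item[(i)] Given an embedding of $\cY$, some embedding of $\cY'$ matches it.
Indeed, take any embedding of $\cY'$ and apply the dilatation that corrects it on
$\cY\cap\cY'$.
\item[(ii)] Let $\cY,\cY',\cY''$ have three different directions. If embeddings of
$\cY'$ and $\cY''$ both match an embedding of $\cY$, then they match each other.
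Indeed, on $\cY'\cap\cY''$ they differ by a dilatation. It fixes the image of
$\cY\cap\cY'\cap\cY''$, which has $b^{m-3}\ge2$ points, so it is the identity.
\end{enumerate}

Number the directions $0,\ldots,b$ and fix hyperplanes $\cY_0,\cY_1,\cY_2$ of
directions $0,1,2$. Choose an embedding of $\cY_0$. By (i), give every hyperplane of
non-zero direction an embedding that matches it. By (ii), any two of these with
different directions match. Next, give every hyperplane $\cY\ne\cY_0$ of direction
$0$ an embedding that matches the one of $\cY_1$. By (ii) applied through $\cY_1$,
it matches all hyperplanes of direction at least $2$. By (ii) applied through
$\cY_2$, it then matches all hyperplanes of direction $1$. The embeddings are
therefore the restrictions of one map $\varphi\colon\cX\to S_{m-1}$.

Fix a direction $a$. The map $\varphi$ takes each hyperplane of direction $a$
bijectively onto a coset of $\ell_aS_{m-2}$. Let $\cY'$ be a hyperplane of another
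direction. It meets all $b$ hyperplanes of direction $a$, and its embedding sends
points with different first digits in direction $a$ to forms that are incongruent
modulo $\ell_a$. So the $b$ cosets are distinct. It follows that $\varphi$ is a
bijection and satisfies the condition of a chart for $j=1$. For $j\ge2$ we need
only consider two points in the same hyperplane of direction $a$, and there the
condition holds because $\varphi=\ell_a\psi+g$ for a $\lambda$-chart $\psi$. \qed

\subsection{Proof of Prop.~\ref{prop:main}}
\label{pf:main}

The order $b$ of a Desarguesian plane is a prime power. We show by induction on
$m$ that the net $\cX$ has a chart. For $m=2$, any isomorphism onto the affine
plane $S_1$ is a chart.

Let $m=3$. We define an incidence structure whose \emph{vertices} are the pairs
$(a,u)$ of a direction and a digit. The vertices with the same $a$ form a
generator. Each $x\in\cX$ gives a circle, consisting of the vertices $(a,u)$ for
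which $u$ is the first digit of $x$ in direction $a$. By the net property, three
vertices on different generators lie on exactly one circle. So this is a Laguerre
plane of order $b$, see Sec.~\ref{sec:tools}.

The given Desarguesian plane $\cY$ is the set of circles through some vertex
$(a,u)$, and its lines of directions $a'\ne a$ correspond to the vertices on the
other generators. Hence the projective closure of the derived plane at $(a,u)$ is
dual to the projective closure of $\cY$, and it is Desarguesian too. By (F1) the
Laguerre plane is Miquelian. This means that there are a labeling $\lambda$ and a
bijection $\varphi\colon\cX\to S_2$ that satisfies the condition of a chart for
$j=1$.

Now let $x\ne y$ have the same first digit in some direction $a$. They lie in an
affine plane, so they are joined by exactly one of its lines. Thus their second
digits in direction $a$ agree if and only if their first digits differ in all other
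directions. This holds if and only if the quadratic form $\varphi(x)-\varphi(y)$,
which is divisible by $\ell_a$, is divisible by no other $\ell_{a'}$, i.e.\ if and
only if it is divisible by $\ell_a^2$. For $j=3$ both conditions in the definition
of a chart say that $x=y$. So $\varphi$ is a chart.

Let $m\ge4$. The given plane lies in a hyperplane $\cY$, which has a chart by
induction. Every hyperplane of another direction meets $\cY$ in a cell of rank at
least $2$. It therefore contains a Desarguesian plane, by
Lemma~\ref{lem:charts}(a), and has a chart by induction. The same argument, started
from one of these hyperplanes, covers the hyperplanes that have the direction of
$\cY$. Now Lemma~\ref{lem:glue} applies. \qed

\subsection{Proof of Cor.~\ref{cor:digital}}
\label{pf:digital}

Matrices of the stated form generate a net by Ex.~\ref{ex:faure}. Conversely, take
a digital net on $V=\F_q^m$ and fix $D$ with $|D|=m-2$. Any linear isomorphism
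$\psi\colon V_D\to S_1$ is a $\lambda$-chart for some $\lambda$. By
Prop.~\ref{prop:main} and Lemma~\ref{lem:charts}, the net has a $\lambda$-chart
$\varphi$ with $\varphi(0)=0$. We claim that every such chart is linear.

For $v\in V$, the map $x\mapsto\varphi(x+v)$ is also a $\lambda$-chart. By
Lemma~\ref{lem:charts}(b),
\[
  \varphi(x+v)=c(v)\varphi(x)+\varphi(v)
\]
for some $c(v)\in\F_q^*$. The map $c$ is a homomorphism from $V$ to $\F_q^*$. These
groups have coprime orders, so $c=1$ and $\varphi$ is additive. In the same way,
for $t\in\F_q^*$ we get $\varphi(tx)=\theta(t)\varphi(x)$ with $\theta(t)$
independent of $x$. On $V_D$ the map $\varphi$ is a constant multiple of
$\ell^D\psi$, so $\theta(t)=t$. This proves the claim.

Let $B$ be the matrix of $\varphi$, and let $\beta_a$ be the zero of $\ell_a$ on the
projective line. For every $j$, the first $j$ rows of $C_a$ and those of
$P_{\beta_a}B$ have the same kernel, and hence the same span. So
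$C_a=T_aP_{\beta_a}B$ with $T_a$ invertible and lower triangular.

For the count, note that there are $(q+1)!\,|\mathrm{GL}_m(\F_q)|$ pairs of a
labeling and a linear isomorphism $V\to S_{m-1}$. Each pair determines a system of
$q+1$ flags $(V_{ja})_j$. By the proof of Lemma~\ref{lem:charts}(c), the labelings
that belong to linear charts of a given system form one orbit of
$\mathrm{PGL}_2(\F_q)$, and this orbit has $(q+1)q(q-1)$ elements. For each of them
there are $q-1$ linear charts. So there are
$(q-2)!\,|\mathrm{GL}_m(\F_q)|/(q-1)$ systems. Finally, each flag comes from
$(q-1)^mq^{m(m-1)/2}$ matrices. \qed

\subsection{Proof of Cor.~\ref{cor:seq}}
\label{pf:seq}

(a) For all large $m$ the net $\cX_m$ contains the given plane. By
Prop.~\ref{prop:main} and Lemma~\ref{lem:charts}, all $\cX_m$ with $m\ge2$ have
charts $\varphi_m$ with a common labeling and with $\varphi_m(0)=0$. After a linear
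substitution we may assume that $\ell_0=Y$ and $\ell_i=X-\beta_iY$. The restriction
of $\varphi_{m+1}/Y$ to $\cX_m$ is a chart that vanishes at $0$, so it is a constant
multiple of $\varphi_m$. Rescaling the charts one after the other, we obtain
$\varphi_{m+1}=Y\varphi_m$ on $\cX_m$. The polynomial $f_n=\varphi_m(n)(X,1)$ is then
the same for all $m\ge2$ with $n<b^m$. The two required properties are the
conditions of a chart in the directions $0$ and $i$.

(b) For a digital sequence, Sec.~\ref{pf:digital} shows that the labeling can be
chosen so that all $\varphi_m$ are linear. Then $f_n$ depends linearly on the digits
of $n$, and $\deg f_n<m$ if and only if $n<q^m$. So the matrix $U$ of $n\mapsto f_n$
is upper triangular with non-zero diagonal. For every $j$, the first $j$ rows of
$C_i$ and of $P_{\beta_i}U$ have the same kernel, which gives $T_i$. For the
converse, the upper left $m\times m$ corner of $T_iP_{\beta_i}U$ is the product of
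the three corners, and Ex.~\ref{ex:faure} applies. \qed

\subsection{Proof of Prop.~\ref{prop:newton}}
\label{pf:newton}

One implication was shown after Def.~\ref{def:newton}. For the other, put
$L=s+1\ge6$ and consider first a digital $(0,n,L)$-net on a space $V$, where
$n\ge3$. A \emph{Newton chart} is a linear isomorphism $\varphi\colon V\to S_{n-1}$
for which there are linear forms $\ell_{a,0},\ldots,\ell_{a,n-3}$, the \emph{nodes}
of direction $a$, with
\begin{equation}
\label{eq:newton}
  \varphi(V_{ja})=g_{a,j}S_{n-1-j},\qquad
  g_{a,j}=\ell_{a,0}\cdots\ell_{a,j-1},\qquad 0\le j\le n-2 .
\end{equation}
We abbreviate $\ell_{a,0}$ to $\ell_a$. For $a\ne c$ and $j\le n-2$, the form $\ell_a$
does not divide $g_{c,j}$, because $V_{jc}\not\subset V_a$. Hence, if $n\ge4$, the map
$\varphi/\ell_a$ is a Newton chart of the net $V_a$, with the same nodes in the
directions $c\ne a$. We call two charts \emph{equivalent} if they differ by an
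invertible linear substitution of $X,Y$ and a constant factor.

The hyperplanes $\ell S_1$ of $S_2$ are the kernels of the evaluations at the points
of the projective line. These functionals form a conic in the dual plane, which we
call the standard conic.

\medskip
\noindent\emph{Step 1: any two Newton charts $\varphi,\varphi'$ are equivalent.}
For $n=3$, the transpose of $\varphi'\circ\varphi^{-1}$ takes $L\ge5$ points of the
standard conic to points of that conic. So it preserves the conic, and the claim
follows from (F4).

Let $n\ge4$ and fix two directions $a\ne e$. By induction, after replacing
$\varphi'$ by an equivalent chart, $\varphi/\ell_a$ and $\varphi'/\ell'_a$ are
proportional on $V_a$. Then $\ell_c$ and $\ell'_c$ are proportional for all $c\ne a$.
On $V_e$, the charts $\varphi/\ell_e$ and $\varphi'/\ell'_e$ differ by a constant and a
substitution. This substitution fixes the $L-2\ge3$ distinct subspaces $\F_q\ell_c$,
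$c\ne a,e$, so it is scalar. Therefore $\ell_a$ and $\ell'_a$ are proportional as
well. Thus $\varphi'$ is a constant multiple of $\varphi$ on $V_a$ and on $V_e$. The
two constants agree because $V_{a+e}\ne0$, and $V=V_a+V_e$.

\medskip
\noindent\emph{Step 2: a Newton chart exists.}
For $n=3$, the $L$ functionals with kernels $V_a$ form an arc. By assumption they lie
on a conic, and we choose $\varphi$ so that this conic becomes the standard one.

Let $n\ge4$ and fix two directions $a\ne e$. By induction there are Newton charts
$\varphi_a$ of $V_a$ and $\varphi_e$ of $V_e$. Let $\ell_e$ be the first node of
direction $e$ in $\varphi_a$, and let $\ell_a$ be the first node of direction $a$ in
$\varphi_e$. Both $\varphi_a/\ell_e$ and $\varphi_e/\ell_a$ map $V_{a+e}$ isomorphically
onto $S_{n-3}$. They differ by a substitution and a constant. For $n\ge5$ this is
Step~1, and for $n=4$ every automorphism of $S_1$ is a substitution. After replacing
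$\varphi_e$ by an equivalent chart, and $\ell_a$ accordingly, the two maps are equal.
So there is a linear map $\varphi\colon V\to S_{n-1}$ with
\[
  \varphi=\ell_a\varphi_a\ \text{ on }V_a,\qquad
  \varphi=\ell_e\varphi_e\ \text{ on }V_e .
\]

Let $c\ne a,e$ and $0\le j\le n-3$. The image of $V_{a+e+jc}$ in $S_{n-3}$ is non-zero
and consists of the multiples of $g_{c,j}$, whether this product is formed in
$\varphi_a$ or in $\varphi_e$. So the two products are proportional. Since
$V_{jc}=V_{jc+a}+V_{jc+e}$, we get
\begin{equation}
\label{eq:sum}
  \varphi(V_{jc})=g_{c,j}\,\bigl(\ell_aS_{n-2-j}+\ell_eS_{n-2-j}\bigr).
\end{equation}

Suppose that $\ell_a$ and $\ell_e$ were proportional. Then the right-hand side
of~\eqref{eq:sum} would have dimension $\dim V_{jc}-1$. Taking $j=0$ shows that
$\ker\varphi$ would be one-dimensional, and it would then lie in all the spaces
$V_{jc}$ just considered. But there are four distinct directions $c_1,\ldots,c_4$
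other than $a$ and $e$, and $V_{(n-3)c_1+c_2+c_3+c_4}=0$. This is a contradiction.

So $\ell_a$ and $\ell_e$ span $S_1$. By~\eqref{eq:sum}, $\varphi$ is an isomorphism
and satisfies~\eqref{eq:newton} for $c\ne a,e$ and $j\le n-3$. In the directions $a$
and $e$ it satisfies~\eqref{eq:newton} for all $j\le n-2$ by construction.

It remains to treat $j=n-2$ for $c\ne a,e$. The map $\varphi/g_{c,n-3}$ identifies the
net $W=V_{(n-3)c}$ of rank $3$ with $S_2$. For $c'\ne c$ we have
$W\not\subset V_{c'}$, so this map takes $W\cap V_{c'}$ onto $\ell_{c'}S_1$. Thus
$L-1\ge5$ points of the arc of $W$ lie on the standard conic. The whole arc lies on a
conic, which must then be the standard one. Hence $V_{(n-2)c}$ is taken onto
$\ell S_1$ for some linear form $\ell$, and we put $\ell_{c,n-3}=\ell$.

\medskip
\noindent\emph{Step 3: sequences.}
Apply Step~2 to the nets $\cX_m$ on $\F_q^m$, $m\ge3$, to get Newton charts
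$\varphi_m$. Let $\tau_m$ be the first node of direction $0$ in $\varphi_{m+1}$. Then
$\varphi_{m+1}/\tau_m$ is a Newton chart of $\cX_m$. By Step~1 we may replace
$\varphi_4,\varphi_5,\ldots$ in turn by equivalent charts so that
$\varphi_{m+1}=\tau_m\varphi_m$ on $\F_q^m$ for all $m\ge3$. We extend this to $m=2$ by
putting $\varphi_2=\varphi_3/\tau_2$, and to $m=1$ by letting $\tau_1$ span
$\varphi_2(\F_q^1)$ and putting $\varphi_1=\varphi_2/\tau_1$.

Up to constant factors, the nodes $\ell_{i,j}$ with $i\ge1$ are the same in all charts
in which they occur. Let $K_{i,j}^m$ be the kernel in $\F_q^m$ of the first $j$ rows of
$C_i$. We know that $\varphi_m(K_{i,j}^m)=g_{i,j}S_{m-1-j}$ for all large $m$. Suppose
that this holds for $m+1$, where $m\ge j$. Since $K_{i,j}^m$ has dimension $m-j$, the
space $K_{i,j}^{m+1}$ is not contained in $\F_q^m$. So $\tau_m$ does not divide
$g_{i,j}$, and intersecting with $\varphi_{m+1}(\F_q^m)=\tau_mS_{m-1}$ gives the
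statement for $m$. By descending induction it holds for all $m\ge j$. Along the way
we have proved (N2).

Finally, let $i\ne i'$ and let $m$ be large. The intersection
$K_{i,j}^m\cap K_{i',j}^m$ has codimension $2j$ in $\F_q^m$, so $g_{i,j}$ and
$g_{i',j}$ are coprime. This is (N1). \qed

\section{Conics and Laguerre Planes}
\label{sec:tools}

A \emph{Laguerre plane of order $b$} has $b(b+1)$ vertices, partitioned into $b+1$
generators of size $b$, and a family of circles. Each circle meets each generator
once, and any three vertices on different generators lie on exactly one circle. (The
usual axiom on touching circles follows by counting.) The \emph{derived plane} at a
vertex $P$ is the affine plane whose points are the vertices off the generator of
$P$, and whose lines are the other generators and the circles through $P$. The
Laguerre plane is \emph{Miquelian} if it is isomorphic to the following model: the
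circles are the elements of $S_2$, the vertices are the cosets of the subspaces
$\ell S_1$, and incidence is membership.

We use the following known results.
\begin{enumerate}
\item[(F1)] A finite Laguerre plane of odd order whose derived plane at one vertex
is Desarguesian is Miquelian (Chen and Kaerlein~\cite{CK}, Payne and
Thas~\cite{PT}). This rests on Segre's theorem~\cite{Segre55} that every arc of $q+1$
points in $\mathrm{PG}(2,q)$, $q$ odd, is a conic.
\item[(F2)] The projective planes of orders $3$, $5$ and $7$ are Desarguesian,
see~\cite{Dem}. Every Laguerre plane of order $9$ is Miquelian
(Steinke~\cite{Steinke}).
\item[(F3)] Let $q$ be a power of an odd prime $p$. An arc of $L$ points in
$\mathrm{PG}(2,q)$ lies on a conic if $q=p$ and $L>44p/45+2$ (Voloch~\cite{Vol}), if
$q$ is a square and $L\ge q-\sqrt q+\sqrt q/p+3$ (Ball and Lavrauw~\cite{BL}), or if
$L>q-\sqrt q/4+7/4$ (Segre~\cite{Segre67}).
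\item[(F4)] Every collineation of the affine plane $\F_q^2$ is a semilinear map
followed by a translation, and it is a dilatation if it fixes every parallel class.
Five points of an arc lie on exactly one conic. All conics are projectively
equivalent, and the projectivities that preserve the standard conic are those induced
by linear substitutions of $X,Y$. See~\cite{Hir}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BL} S.~Ball and M.~Lavrauw, \emph{Planar arcs}, J. Combin. Theory Ser.~A
\textbf{160} (2018), 261--287.

\bibitem{CK} Y.~Chen and G.~Kaerlein, \emph{Eine Bemerkung \"uber endliche Laguerre-
und Minkowski-Ebenen}, Geom. Dedicata \textbf{2} (1973), 193--194.

\bibitem{Dem} P.~Dembowski, \emph{Finite Geometries}, Springer, 1968.

\bibitem{Faure} H.~Faure, \emph{Discr\'epance de suites associ\'ees \`a un syst\`eme
de num\'eration (en dimension $s$)}, Acta Arith. \textbf{41} (1982), 337--351.

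\bibitem{FT} H.~Faure and S.~Tezuka, \emph{Another random scrambling of digital
$(t,s)$-sequences}, Monte Carlo and Quasi-Monte Carlo Methods 2000, Springer, 2002,
242--256.

\bibitem{Glynn} D.~G. Glynn, \emph{The non-classical $10$-arc of $PG(4,9)$}, Discrete
Math. \textbf{59} (1986), 43--51.

\bibitem{HD} D.~Han and L.~Duan, \emph{Arcs of size $q+1$ in odd characteristic},
arXiv:2612.37589, 2026.

\bibitem{Hir} J.~W.~P. Hirschfeld, \emph{Projective Geometries over Finite Fields},
2nd ed., Oxford University Press, 1998.

\bibitem{HS} R.~Hofer and K.~Suzuki, \emph{A complete classification of digital
$(0,3)$-nets and digital $(0,2)$-sequences in base $2$}, Unif. Distrib. Theory
\textbf{14} (2019).

\bibitem{KM} H.~Kaneta and T.~Maruta, \emph{An elementary proof and an extension of
Thas' theorem on $k$-arcs}, Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989),
459--462.

\bibitem{Nie} H.~Niederreiter, \emph{Point sets and sequences with small
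discrepancy}, Monatsh. Math. \textbf{104} (1987), 273--337.

\bibitem{Owen} A.~B. Owen, \emph{Randomly permuted $(t,m,s)$-nets and
$(t,s)$-sequences}, Monte Carlo and Quasi-Monte Carlo Methods in Scientific
Computing, Springer, 1995, 299--317.

\bibitem{PT} S.~E. Payne and J.~A. Thas, \emph{Generalized quadrangles with symmetry,
Part~II}, Simon Stevin \textbf{49} (1976), 81--103.

\bibitem{RT} M.~Yu. Rosenbloom and M.~A. Tsfasman, \emph{Codes for the $m$-metric},
Problems Inform. Transmission \textbf{33} (1997), 45--52.

\bibitem{Segre55} B.~Segre, \emph{Ovals in a finite projective plane}, Canad. J.
Math. \textbf{7} (1955), 414--416.

\bibitem{Segre67} B.~Segre, \emph{Introduction to Galois geometries}, Atti Accad.
Naz. Lincei Mem. \textbf{8} (1967), 133--236.

\bibitem{Steinke} G.~F. Steinke, \emph{A remark on Benz planes of order $9$}, Ars
Combin. \textbf{34} (1992), 257--267.

\bibitem{Tez} S.~Tezuka, \emph{Uniform Random Numbers: Theory and Practice}, Kluwer,
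1995.

\bibitem{Vol} J.~F. Voloch, \emph{Arcs in projective planes over prime fields},
J. Geom. \textbf{38} (1990), 198--200.

\bibitem{VG} P.~O. Vontobel and A.~Ganesan, \emph{On universally decodable matrices
for space-time coding}, Des. Codes Cryptogr. \textbf{41} (2006), 325--342.

\end{thebibliography}

\end{document}
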